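\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\po}{{\partial\Omega}}
\newcommand{\dom}{{\rm Dom}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pa}{{\bf (P_{\alpha})}}
\newcommand{\inprod}[2]{{\langle{#1},{#2}\rangle}}
\newenvironment{proof}{\par\noindent{\em Proof.}}{\hfill $//$\par\medskip}

\title{A short proof of the boundary decay estimates\\ for fourth-order elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Barbatis' integral boundary decay estimates for fourth-order elliptic
operators with Dirichlet boundary conditions. It yields the optimal range of exponents, and it uses
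neither the Finsler distance of the operator nor the algebraic condition originally imposed on the
coefficients.
\end{abstract}

\section{Introduction}\label{intro}

Consider a bounded domain $\Omega\subset\R^N$ and, on $L^2(\Omega)$, a self-adjoint uniformly
elliptic operator
\[
Hu=\sum_{i,j,k,l=1}^N\big(a_{ijkl}(x)u_{x_ix_j}\big)_{x_kx_l}
\]
with Dirichlet boundary conditions. Write $d$ for the distance to $\po$. The Hardy-Rellich
inequality, when it holds, says that $|\nabla u|/d$ and $u/d^2$ are square integrable for every
$u\in H^2_0(\Omega)$. Functions in the operator domain decay faster, and our subject is the estimate
which expresses this:
\begin{equation}
\int_{\Omega}\left(\frac{|\nabla^2u|^2}{d^{2\alpha}}+\frac{|\nabla u|^2}{d^{2+2\alpha}}
+\frac{u^2}{d^{4+2\alpha}}\right)dx\leq c\,\|Hu\|_2\|H^{\alpha/2}u\|_2\, ,\qquad u\in\dom(H).
\label{main}
\end{equation}

For second-order operators such estimates go back to Evans, Harris and Kauffman \cite{EHK} and to
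Davies \cite{D2,D3}. Inequality (\ref{main}) is the main theorem of Barbatis \cite{B}, who applied it
to the stability of eigenvalues under perturbations of the boundary. With $\lambda,\Lambda$ denoting
the ellipticity constants, he proved it in three cases \cite[Theorems 3, 4, 9 and 12]{B}:
\begin{itemize}
\item[(a)] for bounded measurable coefficients and $0<\alpha<\lambda/(c\Lambda)$;
\item[(b)] for all $\alpha$ in the optimal range $(0,1/2)$, if the coefficients are regular near
$\po$ and
\begin{equation}
\sum a_{ijkl}\,\xi_i\xi_k\eta_j\eta_l\leq\sum a_{ijkl}\,\xi_i\xi_j\eta_k\eta_l\, ,\qquad
\xi,\eta\in\R^N;
\label{alg}
\end{equation}
\item[(c)] for a given $\alpha\in(0,1/2)$, if the coefficients are at uniform distance less than
$\lambda/(1+ck_{\alpha})$ from those of case (b), where
\[
k_{\alpha}=\frac{9}{(1-4\alpha^2)(9-4\alpha^2)}\, .
\]
\end{itemize}
His proof reduces (\ref{main}) to an inequality $\pa$ for the quadratic form $Q$ of $H$. Most of the
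work is the verification of $\pa$ in case (b). This is done by expanding two weighted forms and
repeatedly integrating by parts, using the eikonal equation of the Finsler distance of $H$, a further
change of unknown, and (\ref{alg}).

Weighted estimates for elliptic systems of any order were later obtained by Maz'ya, Mitrea and
Shaposhnikova \cite{MMS}, on Lipschitz domains whose normal is close to VMO and for coefficients close
to VMO. They need no condition like (\ref{alg}). Their proof rests on bounds for Green's matrix and
on commutator estimates for singular integrals, and we do not use their results.

We prove (a), (b) and (c) without those computations. The starting point is that
\[
F(z)=Q(d^{z}v,d^{-z}v)
\]
is an even polynomial of degree at most four in $z$, whose constant and leading coefficients can be
read off. Only the coefficient of $z^2$ is complicated, and we never compute it, because one more
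value of $F$ determines it. For (a) we take $z=\ii$, where the weight has modulus one. For (b) we
take $z=1/2$, where $F=Q(dw,w)$ with $w=d^{-1/2}v$. The weight is now linear in $d$, and for constant
coefficients on a half-space a single commutator shows that $F(1/2)\geq0$. Freezing the coefficients
then gives $\pa$, with the same constant $k_{\alpha}$ as in \cite{B}. Condition (\ref{alg}) and the
Finsler distance are not needed, and the range in (a) improves to $\alpha^2<\lambda/(c\Lambda)$.

The reduction to $\pa$ and the passage from (b) to (c) are those of \cite{B}, which builds on
\cite{D2}; we include their short proofs. The inequality $F(1/2)\geq0$ is an instance of weighted
positivity in the sense of Maz'ya; see \cite{E,LM} for that notion. It is obtained from two classical
devices, the Wiener-Hopf factorization of the symbol and the sign of $\im(q'\bar q)$ familiar from the
Hermite-Biehler theorem. We combine Korn's freezing of coefficients with a partition of unity of IMS
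type \cite[Section 3.1]{CFKS}.

Section \ref{decay} shows that $\pa$ implies (\ref{main}). Section \ref{property} establishes $\pa$
in the three cases.

\subsection*{Setting}

Let $\delta(x)$ be the Euclidean distance from $x$ to $\po$. We fix a function $d\in C^2(\Omega)$
such that
\begin{itemize}
\item[(D1)] $c_1^{-1}\delta\leq d\leq c_1\delta$, $\;|\nabla d|\leq c_1$ and
$d\,|\nabla^2d|\leq c_1$ in $\Omega$;
\item[(D2)] $d(x)|\nabla^2d(x)|\to0$ as $d(x)\to0$;
\item[(D3)] $\displaystyle\int_{\Omega}\Big(\frac{|\nabla v|^2}{d^2}+\frac{v^2}{d^4}\Big)dx
\leq c_2\int_{\Omega}(\Delta v)^2dx$ for all $v\in C^2_c(\Omega)$.
\end{itemize}
The distance functions admitted in \cite{B}, Euclidean or Finsler, have these properties once they are
smoothed away from $\po$, as they are there. In place of (D2), that paper assumes
$|\nabla^2d|\leq cd^{-1+\tau}$ for some $\tau>0$.

The coefficients are real, bounded and measurable. We regard $a(x)$ as a symmetric bilinear form
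$a(x)[X,Y]=\sum a_{ijkl}(x)X_{ij}Y_{kl}$ on symmetric matrices, and $\|a\|_{\infty}$ is the essential
supremum of its norm. Set
\[
Q(u,v)=\int_{\Omega}a[\nabla^2u,\nabla^2v]\,dx\, ,\qquad Q(u)=Q(u,u)\, ,\qquad
Q_0(u)=\int_{\Omega}(\Delta u)^2dx\, ,
\]
so that $Q_0(u)=\|\nabla^2u\|_2^2$ on $H^2_0(\Omega)$. As in \cite{B}, ellipticity is required only of
the integrated form: for some $\lambda,\Lambda>0$,
\begin{equation}
\lambda Q_0(u)\leq Q(u)\leq\Lambda Q_0(u)\, ,\qquad u\in H^2_0(\Omega).
\label{ell}
\end{equation}
The operator $H$ is the one associated with $Q$ on $H^2_0(\Omega)$. Its symbol
$P(x,\xi)=a(x)[\xi\otimes\xi,\xi\otimes\xi]$ satisfies
\begin{equation}
P(x,\xi)\geq\lambda|\xi|^4\qquad\mbox{for almost every $x$ and all $\xi\in\R^N$},
\label{symb}
\end{equation}
as one sees by applying (\ref{ell}) to the real and imaginary parts of $e^{\ii tx\cdot\xi}v(x)$,
adding, and letting $t\to\infty$.

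Functions are real-valued unless stated otherwise; $a$ and $Q$ are extended bilinearly to complex
arguments. We write $d_n=d+1/n$ for $n\in\N$, and
\[
Jv=\big(\nabla^2v,\;d^{-1}\nabla v,\;d^{-2}v\big).
\]
Thus the left-hand side of (\ref{main}) is $\int_{\Omega}d^{-2\alpha}|Ju|^2dx$, and (D3) gives
\begin{equation}
\|Jv\|_2^2\leq(1+c_2)\,Q_0(v)\, ,\qquad v\in H^2_0(\Omega).
\label{hr}
\end{equation}
Constants denoted by $c$ may vary, but never depend on $n$.

\section{Boundary decay}\label{decay}

For a positive $C^2$ function $\rho$ and $z\in\C$ put $L_zv=\rho^{-z}\nabla^2(\rho^zv)$. By the
product rule,
\begin{equation}
L_zv=\nabla^2v+\frac{z}{\rho}\Big(\nabla\rho\otimes\nabla v+\nabla v\otimes\nabla\rho
+v\nabla^2\rho\Big)+\frac{z(z-1)}{\rho^2}\,v\,\nabla\rho\otimes\nabla\rho\, .
\label{leib}
\end{equation}
Unless we say otherwise, $\rho=d_n$. Then $|\nabla\rho|/\rho\leq c_1/d$ and
$|\nabla^2\rho|/\rho\leq c_1/d^2$, so we have the pointwise bounds
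\begin{equation}
|L_zv|\leq c\,|Jv|\, ,\qquad |J(d_n^zv)|\leq c\,|d_n^z|\,|Jv|\, ,\qquad |z|\leq1,
\label{point}
\end{equation}
with $c$ depending only on $c_1$.

Following \cite{B}, we say that $\pa$ holds if there are constants $k>0$ and $k'\geq0$ such that
\begin{equation}
Q(d_n^{-\alpha}u)\leq k\,Q(u,d_n^{-2\alpha}u)+k'\|u\|_2^2\, ,\qquad u\in C^2_c(\Omega),\;\;n\in\N.
\label{pa}
\end{equation}

\begin{theorem}\label{thm:red}
Let $0<\alpha<1$. If $\pa$ holds, then so does (\ref{main}).
\end{theorem}
\begin{proof}
For fixed $n$, multiplication by $d_n^{-\alpha}$ is bounded on $H^2_0(\Omega)$, by (\ref{point}) and
(\ref{hr}). Hence (\ref{pa}) extends to $H^2_0(\Omega)$. Let $u\in\dom(H)$ and $v=d_n^{-\alpha}u$.
Using (\ref{point}), (\ref{hr}), (\ref{ell}) and (\ref{pa}) we get
\[
\int_{\Omega}d_n^{-2\alpha}|Ju|^2dx\leq c\|Jv\|_2^2\leq c\,Q(v)
\leq c\big(\|Hu\|_2\|d^{-2\alpha}u\|_2+\|u\|_2^2\big).
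\]
The Heinz inequality \cite[Lemma 4.20]{D1} states that if $A_1,A_2$ are non-negative self-adjoint
operators with $A_1\leq A_2$ as quadratic forms, then $A_1^{\alpha}\leq A_2^{\alpha}$. Since
$d^{-4}\leq cH$ by (\ref{hr}) and (\ref{ell}), it gives
$\|d^{-2\alpha}u\|_2\leq c\|H^{\alpha/2}u\|_2$. Also $H\geq c^{-1}$, because $d$ is bounded, so
$\|u\|_2^2\leq c\|Hu\|_2\|H^{\alpha/2}u\|_2$. Now let $n\to\infty$ and use monotone convergence.
\end{proof}

\section{The property $\pa$}\label{property}

For $v\in C^2_c(\Omega)$ define
\[
F(z)=Q(\rho^zv,\rho^{-z}v)=\int_{\Omega}a[L_zv,L_{-z}v]\,dx\, .
\]
With $\rho=d_n$ and $u=d_n^{\alpha}v$, inequality (\ref{pa}) becomes
\begin{equation}
Q(v)\leq k\,F(\alpha)+k'\|d_n^{\alpha}v\|_2^2\, .
\label{pav}
\end{equation}
By (\ref{leib}), $F$ is a real polynomial of degree at most four, and it is even because $Q$ is
symmetric. Reading off its extreme coefficients we find
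\begin{equation}
F(z)=Q(v)-Sz^2+Rz^4\, ,\qquad R=\int_{\Omega}P(x,\nabla\rho)\,\frac{v^2}{\rho^4}\,dx\geq0,
\label{poly}
\end{equation}
for some real number $S$.

\subsection{General operators}

\begin{theorem}\label{thm:gen}
There is a computable constant $c\geq1$, depending only on $c_1$ and $c_2$, such that $\pa$ holds
whenever $0<\alpha<(\lambda/c\Lambda)^{1/2}$. This range contains the interval
$(0,\lambda/c\Lambda)$.
\end{theorem}
\begin{proof}
Write $d_n^{\,\ii}v=f+\ii g$ with $f,g$ real. Then $d_n^{-\ii}v=f-\ii g$, so $F(\ii)=Q(f)+Q(g)$.
Since $|d_n^{\,\ii}|=1$, it follows from (\ref{poly}), (\ref{ell}), (\ref{point}) and (\ref{hr}) that
\[
S\leq F(\ii)\leq\Lambda\|\nabla^2(d_n^{\,\ii}v)\|_2^2\leq c\Lambda\lambda^{-1}Q(v).
\]
Therefore $F(\alpha)\geq(1-c\Lambda\lambda^{-1}\alpha^2)Q(v)$, which gives (\ref{pav}) with $k'=0$.
\end{proof}

\subsection{Regular coefficients}

Let $\cG$ be the set of coefficients $a$ which satisfy (\ref{ell}) for some $\lambda,\Lambda>0$ and
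whose oscillation on the ball $B(x,\delta(x)/2)$ tends to zero as $d(x)\to0$. The coefficients of case
(b) belong to $\cG$, since the regularity assumed in \cite{B} is that $a$ is differentiable near
$\po$ with $|\nabla a|\leq cd^{-1+\tau}$, $\tau>0$. Uniformly continuous elliptic coefficients also
belong to $\cG$.

We first treat constant coefficients and an affine weight.

\begin{lemma}\label{lem:half}
Suppose that $a$ is constant and that $P(\xi)>0$ for $\xi\neq0$. Let $\ell$ be an affine function and
let $v\in C^2_c(\{\ell>0\})$. Then
\[
Q(\ell^{\alpha}v,\ell^{-\alpha}v)\geq k_{\alpha}^{-1}Q(v)\, ,\qquad 0<\alpha<1/2.
\]
\end{lemma}
\begin{proof}
If $\ell$ is constant there is nothing to prove, as $k_{\alpha}\geq1$. Otherwise, after a rigid motion
and multiplication of $\ell$ and $a$ by positive constants, we may assume that $\ell=x_N=:t$ and
$P(e_N)=1$. Form $F$ with $\rho=t$, so that $R=\int t^{-4}v^2dx$. Eliminating $S$ from (\ref{poly})
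gives
\[
F(\alpha)=(1-4\alpha^2)\Big(Q(v)-\frac{\alpha^2}{4}R\Big)+4\alpha^2F(1/2).
\]
Since $k_{\alpha}^{-1}=(1-4\alpha^2)(1-\frac49\alpha^2)$, it suffices to show that
\begin{equation}
F(1/2)\geq0\qquad\mbox{and}\qquad Q(v)\geq\frac{9}{16}R\, .
\label{two}
\end{equation}
Note that $F(1/2)=Q(tw,w)$, where $w=t^{-1/2}v$.

For fixed $\xi'\in\R^{N-1}$ the polynomial $P(\xi',s)$ is monic and non-negative on $\R$. Hence
\[
P(\xi',s)=|q(s)|^2\, ,\qquad q(s)=(s-\zeta_1)(s-\zeta_2)\, ,\qquad \im\zeta_1,\,\im\zeta_2\geq0.
\]
Take the Fourier transform in $x_1,\ldots,x_{N-1}$ and put $D=-\ii\,\partial/\partial t$. By
Plancherel's theorem, (\ref{two}) follows on integrating over $\xi'$ the inequalities
\begin{equation}
\re\inprod{q(D)(tf)}{q(D)f}\geq0\, ,\qquad \|q(D)f\|\geq\frac34\,\|t^{-2}f\|\, .
\label{oned}
\end{equation}
Here $f\in C^2_c(0,\infty)$ is complex-valued, and the inner product and norm are those of $L^2(\R)$.

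To prove the first, use $q(D)(tf)=t\,q(D)f-\ii q'(D)f$ to obtain
\[
\re\inprod{q(D)(tf)}{q(D)f}=\int_0^{\infty}t\,|q(D)f|^2dt+\int_{\R}\im(q'\bar q)\,|\hat f|^2ds\, .
\]
Both terms are non-negative, because
$\im(q'\bar q)=|s-\zeta_2|^2\,\im\zeta_1+|s-\zeta_1|^2\,\im\zeta_2$.

For the second, recall Hardy's inequality $\|t^{-\beta}Dg\|\geq(\beta+\frac12)\|t^{-\beta-1}g\|$ for
$g\in C^1_c(0,\infty)$ and $\beta\geq0$. Applying it to $e^{-\ii bt}g$ shows that $D$ may be replaced
by $D-b$ for any real $b$. With $b_j=\re\zeta_j$ we have $|q(s)|\geq|s-b_1|\,|s-b_2|$, and so
\[
\|q(D)f\|\geq\|(D-b_1)(D-b_2)f\|\geq\frac12\,\|t^{-1}(D-b_2)f\|\geq\frac34\,\|t^{-2}f\|\, .
\]
This proves (\ref{oned}).
\end{proof}

\noindent{\bf Remark.} The second inequality in (\ref{two}) is a Rellich inequality. When $P^{1/4}$
is convex it is the fourth-order case of \cite[Theorem 1.1]{BP}, where the proof is different.
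\medskip

To pass to $\Omega$ we use cut-off functions which vary slowly on the scale of $d$.

\begin{lemma}\label{lem:part}
Let $0<\epsilon<1$. There are connected open sets $U_j\subset\Omega$ and functions
$\chi_j\in C^2_c(U_j)$, with locally finite supports, such that
\begin{itemize}
\item[{\rm (i)}] $\sum_j\chi_j^2=1$ in $\Omega$, and no point lies in more than $2^{N+1}$ of the sets
$U_j$;
\item[{\rm (ii)}] $d\,|\nabla\chi_j|+d^2|\nabla^2\chi_j|\leq c\epsilon$, with $c$ independent of
$\epsilon$ and $j$;
\item[{\rm (iii)}] $h_j:=\inf_{U_j}d$ is positive, and $\sup_{U_j}d$ and ${\rm diam}\,U_j$ are at
most $Kh_j$, where $K$ depends only on $\epsilon$ and $N$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\phi\in C^{\infty}_c(-1,1)$ with $\sum_{m\in\Z}\phi(t-m)^2=1$. For $m\in\Z$ and $p\in\Z^N$ set
\[
\chi_{m,p}(x)=\phi\big(\epsilon\log d(x)-m\big)\prod_{i=1}^N\phi\Big(\frac{x_i}{r_m}-p_i\Big),
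\qquad r_m=\epsilon^{-1}e^{(m+1)/\epsilon}.
\]
This function has compact support in the open set $U_{m,p}\subset\Omega$ where all $N+1$ arguments of
$\phi$ lie in $(-1,1)$. On that set $e^{(m-1)/\epsilon}<d<e^{(m+1)/\epsilon}=\epsilon r_m$. Let the
$U_j$ be the connected components of all the sets $U_{m,p}$, and let $\chi_j$ be the restriction of
the corresponding $\chi_{m,p}$ to $U_j$, extended by zero. Then (i) is clear, (ii) follows from (D1)
and $r_m^{-1}\leq\epsilon/d$, and (iii) holds with $K=2\sqrt N\epsilon^{-1}e^{2/\epsilon}$.
\end{proof}

\begin{theorem}\label{thm:reg}
Let $a\in\cG$ and $0<\alpha<1/2$. Then $\pa$ holds, and $k$ may be any number larger than
$k_{\alpha}$.
\end{theorem}
\begin{proof}
Put $E(v)=Q(d_n^{\alpha}v,d_n^{-\alpha}v)-k_{\alpha}^{-1}Q(v)$. Fix $\epsilon\in(0,1)$ and take the
partition of Lemma \ref{lem:part}. We claim that
\begin{equation}
E(w)\geq-\epsilon\|Jw\|_2^2-c_{\epsilon}\|d_n^{\alpha}w\|_2^2\, ,\qquad w\in C^2_c(U_j),
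\label{loc}
\end{equation}
where $c_{\epsilon}$ is independent of $j$ and $n$.

Suppose first that $h=h_j$ is small. We write $o(1)$ for quantities that tend to zero with $h$,
uniformly in $j$ and $n$, while $\epsilon$ stays fixed. Choose $x_0\in U_j$ at which (\ref{symb})
holds, and let
\[
\ell(x)=d_n(x_0)+\nabla d(x_0)\cdot(x-x_0).
\]
By (iii), $U_j$ is covered by balls $B(y,h/2c_1)$, $y\in U_j$, whose number is bounded in terms of
$K$, $c_1$ and $N$. Each lies in $B(y,\delta(y)/2)$, so $d$ is comparable to $h$ on their union $V$.
Since $V$ is connected, the oscillation of any function on $V$ is at most the sum of its oscillations
on the balls. We apply this in turn to $a$, to $\nabla d_n$ and to $d_n-\ell$. As $a\in\cG$, and
$\nabla^2d_n=o(1/h)$ by (D2), we obtain
\[
a-a(x_0)=o(1)\, ,\qquad \nabla d_n-\nabla\ell=o(1)\, ,\qquad d_n-\ell=o(h)\qquad\mbox{on }V.
\]
On $U_j$ we have $d_n\geq h$ and $d\leq Kh$. Hence there $\ell=(1+o(1))d_n>0$, and
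\[
\frac{\nabla d_n}{d_n}-\frac{\nabla\ell}{\ell}=\frac{o(1)}{d}\, ,\qquad
\frac{\nabla^2d_n}{d_n}=\frac{o(1)}{d^2}\, .
\]
By (\ref{leib}), replacing $\rho=d_n$ with $\rho=\ell$ changes $L_{\pm\alpha}w$ by $o(1)|Jw|$.
Consequently $E(w)$ differs by $o(1)\|Jw\|_2^2$ from the same expression formed with $a(x_0)$ and
$\ell$, and the latter is non-negative by Lemma \ref{lem:half}. This proves (\ref{loc}) when
$h_j<h_*$, for some $h_*=h_*(\epsilon)>0$.

If $h_j\geq h_*$, then (\ref{leib}) gives $|L_{\pm\alpha}w-\nabla^2w|\leq c_{\epsilon}(|\nabla w|+|w|)$.
Since $k_{\alpha}\geq1$,
\[
E(w)\geq Q(d_n^{\alpha}w,d_n^{-\alpha}w)-Q(w)\geq-c_{\epsilon}\|Jw\|_2\big(\|\nabla w\|_2+\|w\|_2\big).
\]
Now (\ref{loc}) follows from Young's inequality, because
$\|\nabla w\|_2^2\leq\|\Delta w\|_2\|w\|_2\leq\|Jw\|_2\|w\|_2$ and
$\|w\|_2\leq h_*^{-\alpha}\|d_n^{\alpha}w\|_2$. The claim is proved.

Let $v\in C^2_c(\Omega)$. By (\ref{leib}), the integrand of $E(v)$ is a quadratic form in $Jv$ whose
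coefficients are bounded uniformly in $x$ and $n$. By (ii), the difference $J(\chi_jv)-\chi_jJv$ is
bounded by $c\epsilon|Jv|$, and it vanishes outside $U_j$. So (i) yields
\[
\Big|E(v)-\sum_jE(\chi_jv)\Big|\leq c\epsilon\|Jv\|_2^2\, ,\qquad
\sum_j\|J(\chi_jv)\|_2^2\leq c\|Jv\|_2^2\, ,
\]
with $c$ independent of $\epsilon$. Summing (\ref{loc}) for $w=\chi_jv$, and using (\ref{hr}) and
(\ref{ell}), we arrive at
\[
F(\alpha)\geq(k_{\alpha}^{-1}-c\epsilon)\,Q(v)-c_{\epsilon}\|d_n^{\alpha}v\|_2^2\, .
\]
Given $k>k_{\alpha}$, this implies (\ref{pav}) once $\epsilon$ is small enough.
\end{proof}

\subsection{Small perturbations}

\begin{theorem}\label{thm:pert}
There is a computable constant $c$, depending only on $c_1$ and $c_2$, such that $\pa$ holds whenever
$0<\alpha<1/2$ and
\[
\dist_{L^{\infty}}(a,\cG)<\frac{\lambda}{1+ck_{\alpha}}\, .
\]
\end{theorem}
\begin{proof}
By (\ref{point}) and (\ref{hr}) we may fix $c$, independent of $\alpha$, so that
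$\int_{\Omega}|L_{\alpha}v|\,|L_{-\alpha}v|\,dx\leq cQ_0(v)$. Choose $\tilde a\in\cG$ and
$k>k_{\alpha}$ such that $\eta:=\|a-\tilde a\|_{\infty}<\lambda/(1+ck)$. Let $\tilde Q$ and $\tilde F$
be formed with $\tilde a$. Then
\[
|Q(v)-\tilde Q(v)|\leq\eta\,Q_0(v)\, ,\qquad |F(\alpha)-\tilde F(\alpha)|\leq c\eta\,Q_0(v).
\]
Theorem \ref{thm:reg} gives (\ref{pav}) for $\tilde a$. Hence
\[
Q(v)\leq kF(\alpha)+k'\|d_n^{\alpha}v\|_2^2+(1+ck)\eta\lambda^{-1}Q(v),
\]
and the last term can be absorbed in the left-hand side.
\end{proof}

Together with Theorem \ref{thm:red}, Theorems \ref{thm:gen}, \ref{thm:reg} and \ref{thm:pert} prove
(\ref{main}) in cases (a), (b) and (c) respectively.

\begin{thebibliography}{CFKS}

\bibitem[B]{B}{Barbatis G. Boundary decay estimates for solutions of fourth-order elliptic equations.
{\em Ark. Mat.} {\bf 45} (2007) 197-219. Theorem numbers refer to arXiv:math/0404529.}

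\bibitem[BP]{BP}{Barbatis G. and Paschalis M. Finsler-Rellich inequalities involving the distance to
the boundary. arXiv:2102.08309 (2021).}

\bibitem[CFKS]{CFKS}{Cycon H.L., Froese R.G., Kirsch W. and Simon B. Schr\"odinger operators.
Springer, 1987.}

\bibitem[D1]{D1}{Davies E.B. One-parameter semigroups. Academic Press, 1980.}

\bibitem[D2]{D2}{Davies E.B. Eigenvalue stability bounds via weighted Sobolev spaces.
{\em Math. Z.} {\bf 214} (1993) 357-371.}

\bibitem[D3]{D3}{Davies E.B. Sharp boundary estimates for elliptic operators.
{\em Math. Proc. Cambridge Philos. Soc.} {\bf 129} (2000) 165-178.}

\bibitem[E]{E}{Eilertsen S. On weighted positivity of ordinary differential operators.
{\em J. Inequal. Appl.} {\bf 4} (1999) 301-314.}

\bibitem[EHK]{EHK}{Evans W.D., Harris D.J. and Kauffman R.M. Boundary behaviour of Dirichlet
eigenfunctions of second order elliptic operators. {\em Math. Z.} {\bf 204} (1990) 85-115.}

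\bibitem[LM]{LM}{Luo G. and Maz'ya V.G. Pointwise inequalities for elliptic boundary value problems.
arXiv:1505.02339 (2015).}

\bibitem[MMS]{MMS}{Maz'ya V., Mitrea M. and Shaposhnikova T. The Dirichlet problem in Lipschitz
domains for higher order elliptic systems with rough coefficients.
{\em J. Anal. Math.} {\bf 110} (2010) 167-239.}

\end{thebibliography}
\end{document}
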